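# Exact Critical Stimulus of a Coupled Excitatory-Inhibitory Neural Network: A Guarantee for Image Segmentation

Claude

*Autonomous unpublished manuscript*

## Abstract

A pair of excitatory and inhibitory neurons stops oscillating when it is driven strongly enough, and Sinha and Basak used this transition to separate "object" from "background". They estimated the critical stimulus of an isolated pair and studied the coupled network by simulation. In this paper the critical stimulus $I_c$ of the coupled network is found exactly. We work in an explicit operating region that contains their parameter values, with equal or unequal neighborhoods. Started from rest, the network converges for every image whose intensities are all at least $I_c$. It oscillates for every admissible image whose mean intensity is below $I_c$. Both statements have local forms. As a result, the network segments a noisy two-level image at any positive signal-to-noise ratio. Away from edges, the probability of error is exponentially small in the size of the neighborhood.

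## 1 Introduction

Oscillations in the visual cortex depend on the stimulus [2], and this has suggested that the brain may use dynamics to group the parts of a scene. Most models built on the idea mark a segment by the synchrony of its oscillators [3]. Terman and Wang [4] analyzed this mechanism for relaxation oscillators, and Yu and Slotine [5] for diffusively coupled ones. The noise tolerance of oscillator networks has been measured in simulations [6]. More recently, Liboni *et al.* [7] made a segmenting network exactly solvable by taking its dynamics to be linear.

Sinha and Basak [1] proposed a different marker: pixels of the object come to rest, while those of the background keep oscillating. Their analytical result is an approximate formula for the stimulus at which the fixed point of one isolated pair becomes locally stable. They left the theory of the coupled network for later work, and we know of no such theory. The difficulty is that an image is a non-uniform stimulus. A bright pixel lowers the input to its neighbors and can push them into the steep part of their response, so stability cannot be checked one pair at a time.

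In this paper we treat the coupled nonlinear network. We first obtain the exact threshold for uniform states (Theorem 1). We then show that the same number is the sharp threshold for convergence under arbitrary images (Theorem 2), and that a mean intensity below it forces oscillation (Theorem 3). Finally, we prove a segmentation guarantee with a bound on the error under noise (Theorems 4 and 5).

Two ideas are borrowed. If the excitatory neurons are held at saturation, the network reduces to the large-degree form of the hard-core recursion of statistical physics. Its threshold under non-uniform activities is known from the work of Weitz [8], Sinclair *et al.* [9], and Michelen and Perkins [10]. From [9, 10] we take the method of changing variables and estimating in an $\ell^q$ norm. Here excitation acts over its own neighborhood, so different connections carry different nonlinear maps, and the new step is to make these differences cancel exactly. For the oscillation we adapt an idea of Friedland and Karlin [11], who bounded Perron roots below by averages.

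## 2 The Excitatory-Inhibitory Network

Let $F_a(u)=1-e^{-au}$ for $u\ge0$ and $F_a(u)=0$ otherwise, and fix $a>b>0$. Each of finitely many sites $i$ carries an excitatory activity $x_i$, an inhibitory activity $y_i$ and a constant stimulus $I_i$. These evolve by

$$x_i(n+1)=F_a(u_i(n)),\quad y_i(n+1)=F_b(u_i(n)),\quad u_i=I_i+s\sum_j(Q_{ij}x_j-P_{ij}y_j),\tag{1}$$

where $s>0$ and $P,Q$ are stochastic matrices. The output is $z_i=x_i-y_i$. We let $\theta\ge1$ be a number with $Q\le\theta P$ entrywise, and put $\theta_{ij}=Q_{ij}/P_{ij}$ when $P_{ij}>0$.

The isolated pair has $s=1$ and $P=Q=\mathrm{Id}$. The *lattice* of [1] has

$$s=2,\qquad Q=\tfrac12(\mathrm{Id}+A),\qquad P=\tfrac12(\mathrm{Id}+B),$$

where $A$ and $B$ average over neighborhoods $R_{ex}\subseteq R_{in}$. We take these to be symmetric sets of nonzero offsets on a periodic $N\times N$ grid. The set $R_{in}$ is a digital disc of integer radius $r<N/2$: it lies in $[-r,r]^2$ and contains all nonzero offsets of length at most $r$. One may take $\theta=|R_{in}|/|R_{ex}|$, which is 3 for Euclidean discs of radii 1 and 2.

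It is convenient to set

$$v=bu,\quad J=bI,\quad g=sb,\quad \nu=a/b,\quad f(v)=e^{-v}-e^{-\nu v},\quad t(v)=\nu e^{-(\nu-1)v}.$$

For $v\ge0$, Eqn. (1) becomes $z_i(n+1)=f(v_i(n))$ and $v(n+1)=Tv(n)$, with

$$(Tv)_i=J_i+g\sum_jP_{ij}\left(e^{-v_j}-\theta_{ij}e^{-\nu v_j}\right).\tag{2}$$

### 2.1 Dynamics of a single pair and of uniform states

Under a uniform stimulus $J>0$, a uniform state stays uniform and follows the map $G(v)=J+gf(v)$. The function $h=-f'=e^{-v}(1-t)$ increases up to $\hat v=2\ln\nu/(\nu-1)$, and is positive and decreasing afterwards.

Hence the derivative of $\sigma(v)=v-gf(v)$ changes sign at most once, from negative to positive. Since $\sigma(0)=0$, the equation $\sigma(v)=J$ has a unique root $v^*>0$. This fixed point increases with $J$, and $G'(v^*)<1$.

The map $G$ sends $[0,J+g]$ into itself and has negative Schwarzian derivative, because

$$2f'f'''-3f''^2=-2\nu(\nu-1)^2e^{-(\nu+1)v}-f''^2<0.$$

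We use Singer's theorem in the following form [12, 13]. Suppose a $C^3$ map of an interval has a unique fixed point, at most one critical point (a maximum), and negative Schwarzian derivative elsewhere. If the slope at the fixed point lies in $[-1,1)$, the fixed point attracts every orbit.

If instead $G'(v^*)<-1$, an orbit can converge only by landing on $v^*$. As $G$ is at most two-to-one, only countably many do so.

### 2.2 Exact response to a constant stimulus

It remains to decide when $gh(v^*)>1$. The maximum of $h$ is $1/g_0$, where

$$g_0=\frac{\nu^{(\nu+1)/(\nu-1)}}{\nu-1}.$$

For $g>g_0$, we have $gh>1$ exactly on an interval $(v_-,v_c)$ containing $\hat v$. At its endpoints, $\sigma=v+f/f'$.

The function $v+f/f'$ is increasing where $h>0$, since $f'^2-ff''=(\nu-1)^2e^{-(\nu+1)v}>0$. Its value at $\hat v$ is $\hat v-1-1/\nu$, which is negative because $2\ln\nu<\nu-1/\nu$. So $\sigma(v_-)<0$, and $v^*>v_-$ for every $J>0$. The fixed point is therefore repelling exactly when $J<J_c:=\sigma(v_c)$.

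Put $\tau=t(v_c)$, so that $ge^{-v_c}(1-\tau)=1$. Eliminating $v_c$ gives the following.

**Theorem 1.** *For $g>g_0$, let $\tau$ be the unique root in $(0,1/\nu)$ of $\tau(1-\tau)^{\nu-1}=\nu g^{1-\nu}$, and define*

$$I_c=\frac{J_c}{b}=\frac1b\left[\ln\big(sb(1-\tau)\big)-\frac{1-\tau/\nu}{1-\tau}\right].\tag{3}$$

*Let the stimulus $I>0$ be uniform. If $g\le g_0$ or $I\ge I_c$, every orbit of $G$ converges. Otherwise only countably many do.*

For $s=1$ and large $b$, Eqn. (3) gives

$$bI_c=\ln b-1-(2\nu-1)b^{1-\nu}+O(b^{2-2\nu}).$$

The formula of [1] agrees with it to this order. At low gain the two differ. For $b/a=1/2$, the condition given in [1] is $a>8$, whereas no transition exists unless $a>16$.

The coupling also moves the threshold considerably. For $a=20$ and $b=5$, Eqn. (3) gives $I_c\approx0.109$ for the pair and $I_c\approx0.259$ for the lattice.

### 2.3 The operating region

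Let $g>g_0$. Convergence will be proved under the condition

**(H1)** $\theta\,t(J_c)<1$, and either $\theta=1$ or $\theta\nu\tau\le1/9$.

For oscillation we also need a floor $L$ for the gray scale:

**(H2)** $L<J_c$ and $\theta\,t(L)<1$. Moreover, the root $v_0\ge L$ of $v_0=L+\frac g2f(v_0)$ satisfies

$$t_0:=t(v_0)\le\min\left\{\frac1{3\nu^2},\ \frac1{5\theta}\right\}.$$

Fix $\nu$, $\theta$ and any $L$ with $\theta t(L)<1$. Then both conditions hold for all large $a$, since $\tau\to0$ and $J_c,v_0\to\infty$.

They also hold for the lattices simulated in [1], where $\nu=4$ and $g=10$ or $15$, with $L=1$ and any $\theta\le5$. Indeed $J_c>1.29$, $\tau<0.0041$ and $\theta t(1)\le20e^{-3}<1$. Also $v_0>1.8$, so that $t_0<1/48$.

## 3 The Network under a Non-uniform Stimulus

We assume (H1), and that all $J_i\ge L$ for some $L\le J_c$ with $\theta t(L)<1$. Each bracket in (2) is positive and decreasing on $[L,\infty)$. Thus $T$ reverses the componentwise order, and it maps $\{v\ge J\}$ into the box

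$$\mathcal D=\prod_i[J_i,J_i+g].$$

Call an initial state *admissible* if $v(0)\ge J$. The rest state $x=y=0$ is admissible, with $v(0)=J$. If $P=Q$, every state is admissible after one step, since $F_a\ge F_b$.

We center the variables by putting $\xi=v-v_c$ and $\eta=J-J_c$. Then (2) reads

$$\xi_i^{+}=\eta_i+\sum_jK_{ij}\Gamma_{ij}(\xi_j),\qquad \Gamma_{ij}(\xi)=-\int_0^\xi k_{ij},\tag{4}$$

where $+$ denotes the next time step and

$$K=\frac{P-\tau Q}{1-\tau},\qquad k_{ij}(\xi)=e^{-\xi}\,\frac{1-\theta_{ij}t}{1-\theta_{ij}\tau},\qquad t=\tau e^{-(\nu-1)\xi}.$$

The matrix $K$ is stochastic, and $k_{ij}(0)=1$. Put

$$\gamma_{ij}=-k_{ij}'(0)=\frac{1-\theta_{ij}\nu\tau}{1-\theta_{ij}\tau}.$$

We write $k,\Gamma,\gamma$ without subscripts for the case $\theta_{ij}=1$. Note that $0<\gamma<1$.

If $P$ and $Q$ are doubly stochastic, then so is $K$. In that case $\sum_iP_{ij}\theta_{ij}=1$, which gives

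$$\sum_iK_{ij}k_{ij}=k,\qquad\sum_iK_{ij}\Gamma_{ij}=\Gamma,\qquad\sum_iK_{ij}\gamma_{ij}=\gamma.\tag{5}$$

### 3.1 Convergence above the critical stimulus

Define $\kappa_{ij}=4(1-\gamma_{ij}/\gamma)$. By (H1), either all $\kappa_{ij}$ vanish, or $\gamma$ and all $\gamma_{ij}$ lie in $[8/9,1]$. In both cases $|\kappa_{ij}|\le1/2$.

We introduce the coordinates

$$Y_i=X_i^{1/3},\qquad X_i=\phi+\xi_i-\eta_i,\qquad\phi=\frac4{3\gamma}.$$

We have $X_i=\phi+v_i-J_i-gf(v_c)$ and $gf(v_c)=(1-\tau/\nu)/(1-\tau)<1/\gamma$. So $1/3\le X_i\le\phi+g$ on $\mathcal D$, which is again a box in the coordinates $Y$.

The ratio $-k_{ij}'/k_{ij}=(1-\nu\theta_{ij}t)/(1-\theta_{ij}t)$ is nondecreasing in $\xi$. This has two consequences:

$$k_{ij}(\xi)\le e^{-\gamma_{ij}\xi},\qquad\Gamma_{ij}(\xi)\ge\frac{k_{ij}(\xi)-1}{\gamma_{ij}}.\tag{6}$$

For the second, note that $\gamma_{ij}\Gamma_{ij}-k_{ij}+1$ vanishes at $0$, is nonincreasing to the left of $0$, and is nondecreasing to the right.

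Let $\alpha=1/(\phi\gamma_{ij})$, which lies in $(0,6/7]$. By (6) and the weighted inequality of arithmetic and geometric means,

$$w_{ij}:=\phi+\Gamma_{ij}(\xi_j)\ge\phi(1-\alpha+\alpha k_{ij})\ge\phi\,k_{ij}^{\alpha}.$$

Therefore

$$\frac{k_{ij}^3}{w_{ij}^2}\le\phi^{-2}k_{ij}^{3-2\alpha}\le\phi^{-2}e^{(\kappa_{ij}-2)\xi_j/\phi}.$$

By (4), $X_i^+=\sum_jK_{ij}w_{ij}$. For an infinitesimal displacement $d\xi$, Hölder's inequality gives

$$|d\xi_i^+|^3=\Big|\sum_jK_{ij}k_{ij}\,d\xi_j\Big|^3\le(X_i^+)^2\sum_jK_{ij}\frac{k_{ij}^3}{w_{ij}^2}|d\xi_j|^3.$$

Since $27|dY|^3=|d\xi|^3/X^2$, we arrive at

$$|dY_i^+|^3\le\sum_jK_{ij}\Phi_{ij}|dY_j|^3,\qquad\Phi_{ij}=(X_j/\phi)^2e^{(\kappa_{ij}-2)\xi_j/\phi}.\tag{7}$$

A single factor $\Phi_{ij}$ can exceed 1 even at a bright site. We therefore average over the sites $i$ that receive input from $j$.

Write $p_j=X_j/\phi-1$ and $q_j=\eta_j/\phi$, so that $\xi_j/\phi=p_j+q_j$. Let $\langle\cdot\rangle$ be any average over $i$ for which $\langle\kappa_{ij}\rangle=0$. By convexity of the exponential and of $\ln\cosh$,

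$$\langle e^{\kappa_{ij}(p_j+q_j)}\rangle\le\cosh\frac{p_j+q_j}2\le\sqrt{\cosh p_j\cosh q_j}.$$

Hence

$$\langle\Phi_{ij}\rangle\le\lambda_jH(p_j),\qquad\lambda_j=e^{-2q_j}\sqrt{\cosh q_j},\qquad H(p)=(1+p)^2e^{-2p}\sqrt{\cosh p}.\tag{8}$$

The derivative of $\ln H$ is $-2p/(1+p)+\frac12\tanh p$, whose sign is opposite to that of $p$ on $(-1,\infty)$. So $H(p)<1$ for $p\ne0$. Also $\lambda_j\le e^{-3q_j/2}$ when $q_j\ge0$.

**Lemma 1.** *Let $\omega_i,\omega_j^*\ge0$ be constants with $\sum_i\omega_iK_{ij}\Phi_{ij}\le\omega_j^*H(p_j)$ throughout $\mathcal D$, for every $j$. Then the difference $\Delta Y$ of any two states in $\mathcal D$ satisfies*

$$\sum_i\omega_i|\Delta Y_i^+|^3\le\sum_j\omega_j^*|\Delta Y_j|^3.$$

*The inequality is strict unless the right side vanishes.*

*Proof.* Join the two states by a straight segment in the coordinates $Y$. Integrate (7) along it and use Jensen's inequality. If $\Delta Y_j\ne0$, then $p_j$ vanishes at no more than one point of the segment, which gives strictness. ∎

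**Theorem 2.** *Assume (H1). Let $P=Q$ be any stochastic matrix, or let $P$ and $Q$ both be doubly stochastic. If $I_i\ge I_c$ at every site, all admissible initial states converge to one and the same fixed point. On no such network can $I_c$ be replaced by a smaller number.*

*Proof.* Take $L=J_c$. All $\lambda_j$ are at most 1.

In the doubly stochastic case, (5) gives $\sum_iK_{ij}\kappa_{ij}=0$. By (8), Lemma 1 applies with $\omega_i=1$ and $\omega_j^*=\lambda_j$. So $T$ strictly decreases the $\ell^3$ distance in $Y$ between distinct states.

If $P=Q$, all $\kappa_{ij}$ vanish, and (8) holds for each $\Phi_{ij}$ separately. Apply Lemma 1 with $\omega$ the indicator of one site $i$ and $\omega_j^*=P_{ij}\lambda_j$. This shows that $T$ strictly decreases the $\ell^\infty$ distance in $Y$.

A map of a compact metric space that strictly decreases distances has a unique fixed point, which attracts all orbits [14]. The last assertion follows from Theorem 1, applied to uniform images and uniform states. ∎

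If all $I_i\ge I_c+\epsilon$, the same proof gives the contraction factor $e^{-3\gamma b\epsilon/8}$ per step, whatever the size of the network.

For $P=Q$ the convergence holds from every initial state. Equal neighborhoods were regarded as unstable in [1], but above $I_c$ they are globally stable.

For $P\ne Q$, the restriction to admissible states cannot be removed. Take two sites with all $P_{ij}=\frac12$, $Q=\mathrm{Id}$, $\nu=4$, $g=10$ and $J=2$. Then (1) has a second fixed point in which site 1 is silent:

$$v_2=7+5e^{-v_2}-10e^{-4v_2}\in(7,8),\qquad v_1=-3+5e^{-v_2}<0.$$

### 3.2 Oscillation below the critical stimulus

From now on we consider the lattice. We assume (H1) and (H2), and call an image *admissible* if $L\le J_i\le U$ for a fixed ceiling $U$. The letters $C,c$ denote positive constants. They may depend on $a,b,\theta,L,U$ and on a margin $\epsilon$, but not on the image, $N$ or $r$. For $v\in[L,U+g+1]$ we have $c\le k_{ij}\le C$ and $|(\ln k_{ij})'|\le C$.

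By Brouwer's theorem, $T$ has a fixed point $v^*\in\mathcal D$. Since $P_{jj}=Q_{jj}=\frac12$, it satisfies

$$v_j^*\ge J_j+\tfrac g2f(v_j^*).$$

The function $v-\frac g2f(v)$ increases on $[L,\infty)$, so $v_j^*\ge v_0$. Likewise $v_c>v_0$, and so $\tau\le t_0$.

We need one scalar inequality, in which $V$ measures the mismatch between the two neighborhoods.

**Lemma 2.** *For $\xi\ge v_0-v_c$,*

$$V(\xi):=2\sum_iK_{ij}\left(\sqrt{k_{ij}}-\sqrt k\right)^2\le k-1+\frac\gamma2(\xi-\Gamma)=:\Psi(\xi).$$

*Proof.* We have $\Psi(0)=\Psi'(0)=0$. Since $\nu^2t\le1/3$ on the stated range,

$$\Psi''=\frac{e^{-\xi}}{1-\tau}\left[1-\nu^2t-\frac\gamma2(1-\nu t)\right]\ge\frac{e^{-\xi}}{6(1-\tau)}.$$

Also $e^\xi(e^{-\xi}-1+\xi)\ge\frac12(1-e^{-|\xi|})^2$, as one sees by differentiating in $|\xi|$. Thus

$$\Psi\ge\frac{Z}{12},\qquad Z=\frac{e^{-\xi}(1-e^{-|\xi|})^2}{1-\tau}.$$

To bound $V$ we use $(\sqrt{k_{ij}}-\sqrt k)^2\le(k_{ij}-k)^2/k$ and

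$$k_{ij}-k=\frac{e^{-\xi}(\theta_{ij}-1)(\tau-t)}{(1-\tau)(1-\theta_{ij}\tau)},\qquad|\tau-t|\le\nu t_0(1-e^{-|\xi|}).$$

Under the probability weights $2P_{ij}$, $i\ne j$, the numbers $\theta_{ij}\in[0,\theta]$ have mean 1. Their variance is therefore at most $\theta-1$. The term $i=j$ contributes nothing to $V$. It follows that

$$V\le Z\cdot\nu^2t_0\cdot\frac{(\theta-1)t_0}{(1-t_0)^2}\cdot\frac1{1-\theta t_0}\le Z\cdot\frac13\cdot\frac15\cdot\frac54=\frac Z{12}.$$

Here we used $(\theta-1)t_0\le\frac15-t_0\le\frac15(1-t_0)^2$. ∎

Let $S$ be a square of pixels, or the whole lattice. Let $\partial S$ consist of the pixels of $S$ that have a neighbor outside $S$. Put

$$m_j=k(\xi_j^*),\qquad M_{ij}=K_{ij}k_{ij}(\xi_j^*)\quad(i,j\in S).$$

The matrix $M$ is nonnegative and irreducible. Let $\rho$ be its Perron root and $\psi>0$ its eigenvector, normalized by $\max\psi=1$ and extended by zero outside $S$.

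Multiply the $i$-th eigenvalue equation by $m_i/\psi_i$ and sum over $i$. Both $K_{ij}$ and $k_{ij}$ are symmetric in $i,j$. Applying the inequality of the means to the terms $(i,j)$ and $(j,i)$ therefore eliminates $\psi$:

$$\rho\sum_{i\in S}m_i\ge\sum_{i,j\in S}K_{ij}\pi_{ij}\pi_{ji},\qquad\pi_{ij}=\sqrt{m_jk_{ij}(\xi_j^*)}.$$

For $i\ne j$ we use $(\pi_{ij}+\pi_{ji}-2)^2\ge0$. This bounds the right side below by

$$\sum_{j\in S}\Big[\tfrac12m_j^2+\sum_{i\in S,\ i\ne j}K_{ij}(4\pi_{ij}-\pi_{ij}^2-2)\Big].$$

For $j\notin\partial S$, Eqn. (5) gives

$$\sum_{i\ne j}K_{ij}=\tfrac12,\qquad\sum_{i\ne j}K_{ij}\pi_{ij}^2=\tfrac12m_j^2,\qquad4\sum_{i\ne j}K_{ij}\pi_{ij}=2m_j-V(\xi_j^*).$$

The square bracket then equals $2m_j-1-V(\xi_j^*)$. By Lemma 2, this is at least $m_j-\frac\gamma2(\xi_j^*-\Gamma(\xi_j^*))$. For $j\in\partial S$ the same bound holds up to a constant.

Summing the fixed-point equation (4) over $S$ and using (5), we find

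$$\Big|\sum_{j\in S}\big(\xi_j^*-\Gamma(\xi_j^*)-\eta_j\big)\Big|\le C|\partial S|.$$

Altogether,

$$(\rho-1)\sum_{j\in S}m_j\ \ge\ \frac\gamma2\sum_{j\in S}(J_c-J_j)-C|\partial S|.\tag{9}$$

Suppose now that $\rho>1$. Choose $0<\beta\le1$ so that $\beta\le v_j^*-J_j$ for all $j$, and so that each $\ln k_{ij}$ changes by at most $\ln\rho$ over a distance $\beta$. This is possible with $\beta\ge c\min(1,\ln\rho)$. By (4) and $M\psi=\rho\psi$,

$$T(v^*-\beta\psi)\ge v^*+\beta\psi,\qquad T(v^*+\beta\psi)\le v^*-\beta\psi.$$

Outside $S$ these inequalities hold simply because $T$ reverses order.

The rest state satisfies $v(0)=J\le v^*-\beta\psi$. By induction, its even iterates lie below $v^*-\beta\psi$ and its odd iterates lie above $v^*+\beta\psi$. So

$$|v_i(n+1)-v_i(n)|\ge2\beta\psi_i\qquad\text{for all }n.\tag{10}$$

**Theorem 3.** *If the mean intensity of an admissible image is below $I_c$, the lattice started from rest tends to a period-2 cycle in which every pixel oscillates.*

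*Proof.* Take $S$ to be the whole lattice. Then $\partial S$ is empty, and (9) gives $\rho>1$. Since $v(0)\le v(2)$, the even iterates increase and the odd iterates decrease. Both sequences converge, and by (10) their limits differ at every pixel. ∎

## 4 Segmentation Results

We use the labeling rule of [1]. Pixel $i$ is "object" at time $n$ if $|z_i(n+1)-z_i(n)|\le th$, and "background" otherwise. Distances between pixels are measured in the maximum norm.

To allow noisy pixels of the object to fall below the threshold, define

$$W_j=\frac{\lambda_j}{2-\lambda_j},$$

with $W_j=\infty$ if $\lambda_j\ge2$. This depends on $J_j$ alone, and it is less than 1 when $J_j>J_c$.

For $0<\epsilon<1$, call pixel $j$ *$\epsilon$-bright* if two conditions hold:

- $W_j\le1/\epsilon$.
- The means of $W$ over $j+R_{ex}$ and over $j+(R_{in}\setminus R_{ex})$ are at most $1-\epsilon$. The second mean is omitted if that ring is empty.

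In particular, if $J$ exceeds $J_c$ by a fixed margin at $j$ and its neighbors, then $j$ is $\epsilon$-bright for an $\epsilon$ depending only on the margin and the network parameters.

**Theorem 4.** *Assume (H1) and (H2), and fix $\epsilon$. There are $\ell\le Cr$, $n_0\le C\ln2r$ and $th\ge(2r)^{-C}$, independent of $N$ and of the image, with the following properties. Start the lattice from rest under any admissible image. Then at every time $n>n_0$:*

*(i) a pixel is labeled "object" if all pixels within distance $n_0r$ of it are $\epsilon$-bright;*

*(ii) a pixel is labeled "background" if it lies in a square of side $\ell$ over which the mean of $J$ is at most $J_c-\epsilon$.*

*Proof.* We begin with (ii). A square of side $\ell$ has $|\partial S|\le4r\ell$. Take $\ell=C_1r$ with $C_1$ a large integer. Then (9) gives $\rho\ge1+c$, so $\beta\ge c$.

Any two pixels of $S$ are joined within $S$ by at most $2C_1$ horizontal or vertical steps of length at most $r$. On each such step $M_{ij}\ge c/r^2$. Since $\rho\psi_i\ge M_{ij}\psi_j$ and $\rho\le C$, we obtain $\psi_i\ge(2r)^{-C}$ throughout $S$.

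Now $|f'|\ge c$ on $[L,U+g]$. So (10) gives $|z_i(n+1)-z_i(n)|\ge(2r)^{-C}$ for all $n\ge1$. We take $th$ to be half of this bound.

For (i), let $j$ be $\epsilon$-bright. As a function of $l$, the product $K_{lj}\Phi_{lj}$ is constant on each of the two sets over which $W$ is averaged. Eqn. (8) applies to $\Phi_{jj}$, since $\kappa_{jj}=0$. By (5), it also applies to the average with weights $2K_{lj}$, $l\ne j$. Using $\lambda_j=2W_j/(1+W_j)$, we get

$$\sum_lW_lK_{lj}\Phi_{lj}\le\tfrac12\lambda_j(W_j+1-\epsilon)H(p_j)\le\left(1-\tfrac{\epsilon^2}2\right)W_jH(p_j).$$

Let $i$ be the pixel in question, and let $S_m$ be the set of pixels within distance $mr$ of it. For $m<n_0$, Lemma 1 applies with

$$\omega=W\mathbf 1_{S_m},\qquad\omega^*=(1-\epsilon^2/2)\,W\mathbf 1_{S_{m+1}}.$$

Apply it $n_0$ times to two successive states of the orbit. We have $c\le W\le1/\epsilon$ on $S_{n_0}$, and $Y$ is bounded. Hence, for $n\ge n_0$,

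$$|Y_i(n+1)-Y_i(n)|^3\le C(n_0r)^2(1-\epsilon^2/2)^{n_0}.$$

The output $z_i(n+1)$ is a Lipschitz function of $Y_i(n)$. A choice $n_0\le C\ln2r$ therefore brings its variation below $th$. ∎

We now take a noisy two-level image. Its gray levels are $d+\zeta_i$ on the object and $-d+\zeta_i$ on the background. The $\zeta_i$ are independent, with mean zero and $|\zeta_i|\le1$. For uniform noise, $d$ is the signal-to-noise ratio as defined in [1]. The image is presented with a gain $\chi$, as

$$J_i=J_c+\chi(\pm d+\zeta_i).$$

**Theorem 5.** *Assume (H1) and (H2). Let $R_{in}\setminus R_{ex}$ be empty or have at least $|R_{ex}|$ elements. For every $d>0$ there are $\chi>0$ and constants $C,c$, independent of $r$, $N$ and the shape of the object, with the following property. Start from rest, with $n_0$ and $th$ chosen as in Theorem 4 and with $N\ge\ell$. Then a pixel farther than $Cr\ln2r$ from the other class is labeled correctly at all times $n>n_0$, except with probability at most $Ce^{-cr^2}$.*

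*Proof.* Expanding the definition of $W$ gives $W=1-3\gamma\eta+O(\eta^2)$. Take $U=J_c+1$, and choose $\chi$ so small that:

- the image is admissible and $\chi d\le1$;
- $W\le2$ everywhere;
- $\mathbb E\,W_j\le1-2\gamma\chi d$ on the object.

Put $\epsilon=\gamma\chi d/2$.

Each mean in the definition of brightness involves at least $|R_{in}|/\theta\ge cr^2$ independent bounded terms. By Hoeffding's inequality [15], a pixel whose neighborhood lies in the object fails to be $\epsilon$-bright with probability at most $2e^{-cr^2}$. A union bound over the $O(r^2\ln^22r)$ pixels in Theorem 4(i) settles the case of the object, after adjusting $C$ and $c$.

On a square of side $\ell$ in the background, the mean of $J$ has expectation $J_c-\chi d\le J_c-2\epsilon$. It exceeds $J_c-\epsilon$ with probability at most $e^{-cr^2}$. Theorem 4(ii) completes the proof. ∎

Thus a radius of order $\sqrt{\ln N}$ suffices to label every pixel outside the boundary layer correctly, with probability tending to 1.

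An uncoupled network cannot do this. Each of its labels depends on a single gray level, so for uniform noise and $d<1$ its error probabilities on object and background add up to at least $1-d$. This proves the advantage of coupling that was observed in [1].

## 5 Discussion

The critical stimulus (3) depends on the coupling only through its total strength $s$. Within the operating region, it is unaffected by the size of the network and by the difference between the two neighborhoods. Theorem 2 also covers the Gaussian weight profiles suggested in [1], provided the matrices satisfy its hypotheses.

The results have limits. At gains too low for (H1), we have settled only the case of uniform states. The oscillation theorems need the floor $L$, which an affine change of the gray scale provides. They also start from rest, whereas the simulations of [1] start at random. Some restriction is unavoidable here, since the unstable fixed point is itself an orbit, but random starts remain open for the background.

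We have not optimized the constants in Theorems 4 and 5, so they do not certify the particular tolerance $th=0.02$ used in [1]. Finally, an ordinary local average followed by a threshold also has error of order $e^{-cr^2}$. Theorem 5 shows that the recurrent dynamics attains this order through its own transition from oscillation to rest.
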